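# Rotation of black holes in dRGT massive gravity and the spin of M87*

Claude

*Autonomous unpublished manuscript*

## Abstract

The Event Horizon Telescope (EHT) data on M87* have been used to restrict the couplings $\gamma$ and $\varepsilon$ of dRGT massive gravity with a degenerate reference metric, by means of a Newman–Janis metric. We show that this metric does not solve the field equations, and we study rotation from the full nonlinear equations instead. For $(\gamma,\varepsilon)\neq(0,0)$, under regularity and falloff conditions stated below, a stationary black hole has horizon angular velocity $\Omega_H=0$ if $\Lambda=0$. It obeys $|\Omega_H|\ell<1$ in anti-de Sitter space of radius $\ell$. Neither small couplings nor circularity is assumed. For non-positive couplings we also prove a circularity theorem and bound the asymmetry of the shadow. If M87* is stationary and spins appreciably, the allowed region thus reduces to $\gamma=\varepsilon=0$. For a spin that lasts only a finite time $T$ we derive an inequality valid at any spin. With bounded Stückelberg gradients it lowers the bounds on $|\varepsilon|$ and $|\gamma|M$ from order $10^{-1}$ to order $M/T$.

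## I. Introduction

The EHT image of M87* [1] has made black holes (BHs) a testing ground for modified gravity. There is also evidence that this BH rotates: its jet precesses with a period of about eleven years, as expected from frame dragging [2]. A viable theory must therefore supply a rotating BH as well as a shadow of the right size.

The massive gravity of de Rham, Gabadadze and Tolley (dRGT) [3] is often studied with a degenerate reference metric [4]. Its static BHs [5] have the metric function

$$
f(r)=1-\frac{2M}{r}+\frac{Q^2}{r^2}-\frac{\Lambda}{3}r^2+\gamma r+\varepsilon . \tag{1.1}
$$

Hendi, Jafarzade and Eslam Panah [6] applied the Newman–Janis algorithm to this solution and compared the shadow with M87*. For their reference values of the other parameters they found $\gamma M<0.072$ and $-0.42<\varepsilon<0.169$. Orbits in such a rotating metric were studied in [7], and a recent EHT analysis [8] uses a static metric. The known exact rotating solutions [9,10] have a non-degenerate reference metric and belong to a different theory.

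The closest earlier work is that of Pan and Wang [11] on global monopoles. For circular, asymptotically conical spacetimes, they showed that the phase of the monopole is locked both to the horizon and to infinity, so that the BH is static. We use the same locking idea and their comparison argument for frame dragging. Locking at the horizon is also familiar from synchronized hair [12]. Strings attached to a BH are known to extract its spin [13], and this has been proposed as a probe of their tension [14]. The planar analogue in massive gravity is momentum relaxation [15].

Here we treat the dRGT potential with charge and with any sign of $\Lambda$, and we do not assume circularity. The main new results are the limit on $\Omega_H$ (Result 3), the circularity theorem (Result 4) and the finite-time inequality at arbitrary spin (Result 6).

Section II gives the field equations. Section III treats stationary rotating BHs and their shadows. Section IV treats spins of finite lifetime and compares with M87*. We conclude in Sec. V, and collect some identities in Appendix A. We set $G=c=1$.

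## II. Charged BHs in dRGT massive gravity

The Lagrangian is $(R-F_{\mu\nu}F^{\mu\nu}+m_g^2\,\mathcal U)/16\pi$, with the potential $\mathcal U$ of [5,6]. The reference metric is $h^2(d\Theta^2+\sin^2\Theta\,d\Phi^2)$, so the Stückelberg fields form a map $\phi=(\Theta,\Phi)$ to the unit sphere. Define

$$
E^1=d\Theta,\qquad E^2=\sin\Theta\,d\Phi,\qquad X^{ab}=g^{\mu\nu}E^a_\mu E^b_\nu .
$$

The square root in $\mathcal U$ is real and smooth when $X$ is positive definite. We assume this throughout, and take all fields to be smooth. Let $\sigma_1^2,\sigma_2^2$ be the eigenvalues of $X$, and put $s=\sigma_1+\sigma_2$ and $p=\sigma_1\sigma_2$.

The dRGT matrix $\mathcal K$ has eigenvalues $1,1,1-h\sigma_1,1-h\sigma_2$. Substituting them in $\mathcal U$ gives

$$
m_g^2\,\mathcal U=-2\Lambda+2W,\qquad W=\gamma s+\varepsilon p ,
$$

where $\Lambda=-3m_g^2(1+\alpha+\beta)$, $\gamma=-hm_g^2(1+2\alpha+3\beta)$ and $\varepsilon=h^2m_g^2(\alpha+3\beta)$, as in [6]. Varying the metric yields

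$$
G_{\mu\nu}+\Lambda g_{\mu\nu}=\mathcal T_{\mu\nu}+T^{\rm EM}_{\mu\nu},\qquad
\mathcal T=Wg+B,\qquad B=C_{ab}E^aE^b, \tag{2.1}
$$

with $T^{\rm EM}_{\mu\nu}=2F_{\mu\lambda}F_\nu{}^\lambda-\frac12g_{\mu\nu}F^2$ and

$$
C=-\gamma X^{-1/2}-\varepsilon pX^{-1}
=-\frac{(\gamma+\varepsilon s)\,\mathrm{adj}X+\gamma p\,\mathbb 1}{sp}. \tag{2.2}
$$

The eigenvalues of $C$ are

$$
c_1=-\frac{\gamma+\varepsilon\sigma_2}{\sigma_1},\qquad c_2=-\frac{\gamma+\varepsilon\sigma_1}{\sigma_2}. \tag{2.3}
$$

The null energy condition therefore holds for $\gamma,\varepsilon\le0$. For $\gamma=0$, $\mathcal T$ is the stress of a cloud of strings [16]. The static solution (1.1) has $\sigma_1=\sigma_2=1/r$ and $C=-(\varepsilon+\gamma r)\mathbb 1$.

We shall use three facts.

- **(F1)** The planes $V=\ker d\phi$ are timelike, because $X>0$. They are integrable, being tangent to the fibres of $\phi$. Also $B(V,\cdot)=0$.
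- **(F2)** The eigenvalues of $\mathcal T$ are $W$ (twice, on $V$), $\gamma\sigma_1$ and $\gamma\sigma_2$.
- **(F3)** Since $d\phi$ has rank two, the Bianchi identity implies the Stückelberg equations. Hence the Noether current $J_k=C_{ab}k^aE^b$ is conserved for every rotation generator $k$ of the sphere.

## III. Rotating charged BHs in dRGT massive gravity

### A. The Newman–Janis metric

The metric of [6] is of Gürses–Gürsey form [17], with $\Sigma=r^2+a^2\cos^2\theta$, $\Delta=r^2+a^2-2r\mathcal M(r)$ and $2\mathcal M=r(1-f)$. Let $\Pi$ be the plane spanned by $\partial_r$ and $(r^2+a^2)\partial_t+a\partial_\varphi$. The Einstein tensor has the eigenvalues

$$
-\frac{2r^2\mathcal M'}{\Sigma^2}\ \text{ on }\Pi,\qquad
\frac{2r^2\mathcal M'}{\Sigma^2}-\frac{(r\mathcal M)''}{\Sigma}\ \text{ on }\Pi^\perp .
$$

A Kerr–Newman Maxwell field of any charge $q$, including zero, has stress eigenvalues $\mp q^2/\Sigma^2$ on these planes. By (2.1), the two eigenvalues of $\mathcal T$ then differ by

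$$
\big[4r^2\mathcal M'-2q^2-(r\mathcal M)''\,\Sigma\big]/\Sigma^2 .
$$

Suppose that $a\ne0$ and that $(r\mathcal M)''\neq0$ at some exterior radius. Since $\Sigma$ depends on $\theta$, the difference is nonzero on an open set. There (F1) and (F2) force $V=\Pi$. But the bracket of the two vectors spanning $\Pi$ is $2r\partial_t\notin\Pi$, which contradicts integrability. For (1.1) we have $(r\mathcal M)''=2\Lambda r^2-3\gamma r-\varepsilon$.

**Result 1.** *For $a\neq0$, the Newman–Janis metric with such a Maxwell field solves (2.1) for no choice of Stückelberg fields, unless $\Lambda=\gamma=\varepsilon=0$.*

### B. Corotation at the horizon

From now on $(\gamma,\varepsilon)\ne(0,0)$. As in [6], the Stückelberg fields serve as angular coordinates. By a *stationary BH* we mean a solution with coordinates $(v,r,\theta,\varphi)$, regular on the future horizon $r=r_h$, in which $g$ and $F$ are independent of $v$ and $\varphi$, and

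$$
\Theta=\theta,\qquad \Phi=\varphi-\Omega v \tag{3.1}
$$

for some constant $\Omega$. All ten components of $g$ are allowed.

This form expresses invariance of the reference metric under $\mathbf t=\partial_v$ and $\mathbf m=\partial_\varphi$. Indeed, two commuting fields that preserve it descend to rotations of the sphere about one axis. An extra term $\psi(r,\theta)$ in $\Phi$ can be absorbed in $\varphi$.

The horizon is a Killing horizon of $\xi=\mathbf t+\Omega_H\mathbf m$. Put

$$
Y=g(\mathbf m,\mathbf m),\qquad \omega=-g(\mathbf t,\mathbf m)/Y,\qquad N^2=Y\omega^2-g(\mathbf t,\mathbf t),\qquad \rho^2=N^2Y .
$$

We assume that $Y>0$ off the axis and $N^2>0$ outside the horizon.

On the axis, symmetry gives $\sigma_1=\sigma_2=\sigma$. We assume that

$$
\gamma+\varepsilon\sigma\neq0\quad\text{at a pole of the horizon}. \tag{3.2}
$$

This is automatic if $\gamma\varepsilon\ge0$. For the static solution it excludes only $r_h=-\varepsilon/\gamma$.

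On a Killing horizon the Raychaudhuri equation gives $R_{\mu\nu}\xi^\mu\xi^\nu=0$. Appendix A shows that $T^{\rm EM}(\xi,\xi)=0$ there as well. Hence

$$
0=B(\xi,\xi)=(\Omega_H-\Omega)^2\,C_{22}\sin^2\theta .
$$

By (2.3) and (3.2), $C_{22}\neq0$ near the pole.

**Result 2.** *Every stationary BH has $\Omega=\Omega_H$. Thus $\xi$ lies in $V$ throughout the spacetime, and*

$$
B(\xi,\cdot)=0,\qquad B(\mathbf t,\mathbf t)=\Omega_H^2\,B(\mathbf m,\mathbf m). \tag{3.3}
$$

### C. The limit on the angular velocity

We consider the three types of outer region of (1.1) in turn. In each case the static solution satisfies the stated conditions.

**(a) $\Lambda=0$, with no outer horizon.** Put $n=1$ if $\gamma\neq0$ and $n=2$ if $\gamma=0$. We assume that there are axisymmetric spheres $S_R$ around the hole, with $R\to\infty$, such that:

- their meridians have length at most $cR$ in the space of Killing orbits;
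- on them, $0<-g(\mathbf t,\mathbf t)\le cR^{2-n}$;
- the components of $\mathcal T=G-T^{\rm EM}$, in an orthonormal frame adapted to $\mathbf t$, are $O(R^{-n})$.

The eigenvalues (F2) are then $O(R^{-n})$, and $B(\mathbf t,\mathbf t)=O(R^{2-2n})$.

If $\gamma\ne0$, then $\sigma_i=O(1/R)$. By (2.3), $c_1$ and $c_2$ have the same sign and modulus at least $c'R$. So $|B(\mathbf m,\mathbf m)|\ge c'R$ where $\theta=\pi/2$, and (3.3) gives $\Omega_H^2=O(1/R)$.

If $\gamma=0$, then $p=O(R^{-2})$, and (2.2) gives $B(\mathbf m,\mathbf m)=-\varepsilon\sin^2\theta\,|d\theta|^2/p$. The integral of $\sin\theta\,|d\theta|$ along a meridian is at least 2. Hence $\sin\theta\,|d\theta|\ge2/(cR)$ at some point. There $|B(\mathbf m,\mathbf m)|\ge c'>0$, and (3.3) gives $\Omega_H^2=O(R^{-2})$.

In both cases $\Omega_H=0$.

**(b) A cosmological horizon.** Suppose that the exterior ends at a second Killing horizon, generated by $\mathbf t+\Omega_c\mathbf m$. Suppose that the fields are regular there and that (3.2) holds. The argument of Sec. III B gives $\Omega_c=\Omega=\Omega_H$.

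**(c) Anti-de Sitter (AdS) infinity, $\Lambda=-3/\ell^2$.** Let $z$ be a coordinate that vanishes at infinity; for (1.1), $z=1/r$. We assume that:

- $\hat g=z^2g$ extends continuously to $z=0$ as a Lorentzian metric;
- $\phi$ extends as a $C^1$ map, with $\hat X=X/z^2$ positive definite;
- the boundary metric is $-dv^2/\ell^2$ plus the unit round metric, with $\mathbf t=\partial_v$ and $\mathbf m$ a standard rotation.

Put $\nu=3$ if $\gamma\ne0$ and $\nu=2$ if $\gamma=0$. By (2.2),

$$
\sqrt{-g}\,J_k^\mu=z^{-\nu}P_k^\mu,\qquad
P^\mu_k\big|_{z=0}=\sqrt{-\hat g}\;\hat C_{ab}k^a\,\hat g^{\mu\lambda}E^b_\lambda ,
$$

where $P_k$ is continuous up to the boundary. Here $\hat C=-\gamma\hat X^{-1/2}$ in the first case, and $\hat C=-\varepsilon(\det\hat X)^{1/2}\hat X^{-1}$ in the second. Both matrices are invertible.

Let $u(y)$ be a test function of the boundary coordinates. Integrate (F3) against $u$ over $z_0<z<z_1$ and multiply by $z_0^\nu$:

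$$
\int uP_k^z\big|_{z_0}\,d^3y=\Big(\frac{z_0}{z_1}\Big)^{\nu}\!\int uP^z_k\big|_{z_1}\,d^3y-z_0^\nu\int_{z_0}^{z_1}\!\frac{dz}{z^{\nu}}\int P_k^i\,\partial_iu\,d^3y .
$$

The right side is $O(z_0)$, so $P^z_k=0$ on the boundary for every $k$. The generators $k$ span each tangent plane of the sphere. Therefore $E^1$ and $E^2$ annihilate the normal to the boundary, and this normal lies in $V$.

The normal is spacelike and $V$ is timelike. The nonzero vector $\xi\in V$ is tangent to the boundary, hence orthogonal to the normal. So $\xi$ is timelike on the boundary. At the equator this reads $-\ell^{-2}+\Omega_H^2<0$.

**Result 3.** *For every $(\gamma,\varepsilon)\neq(0,0)$ and every charge, a stationary BH satisfies*

$$
\text{(a) }\ \Omega_H=0,\qquad \text{(b) }\ \Omega_H=\Omega_c,\qquad \text{(c) }\ |\Omega_H|\,\ell<1 . \tag{3.4}
$$

Inequality (c) is the Hawking–Reall bound [18]. In general relativity it is a stability condition, which many Kerr–AdS solutions violate. Here it is necessary for existence, however small the couplings are.

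### D. Circularity and the light cylinder

We now derive a restriction that needs no conditions at infinity. The usual circularity theorems [19] require the stress tensor to have no components mixing Killing and meridional directions. Here $B$ can have such components, so a different argument is needed.

Use the coordinates $y^\alpha=(v,\Phi)$, whose coordinate vectors are $\xi$ and $\mathbf m$. Off the axis, write

$$
g=q_{ij}dx^idx^j+H_{\alpha\beta}(dy^\alpha+A^\alpha)(dy^\beta+A^\beta),\qquad x^i=(r,\theta).
$$

The metric $q$ is positive definite, with area form $e_{ij}$, and $\det H=-\rho^2$. The spacetime is *circular* if both $dA^\alpha$ vanish. Define the twist scalars $I_\alpha=\rho H_{\alpha\beta}\,e^{ij}\partial_iA^\beta_j$. By Appendix A, they vanish on the axis, $I_\Phi$ vanishes on the horizon, and

$$
e^{ij}\partial_jI_\alpha=2\rho\,B^i{}_\alpha . \tag{3.5}
$$

Since $B(\xi,\cdot)=0$, we have $I_v\equiv0$. Put $I=I_\Phi$, $A=A^\Phi$ and

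$$
\lambda=H^{\Phi\Phi}=-g(\xi,\xi)/\rho^2 .
$$

With norms taken in $q$, the matrix $X$ has entries

$$
X^{11}=|d\theta|^2,\qquad X^{12}=-\sin\theta\,\langle d\theta,A\rangle,\qquad X^{22}=\sin^2\theta\,(|A|^2+\lambda).
$$

Split $A=A_\parallel+A_\perp$ into parts parallel and orthogonal to $d\theta$. The condition $\det X>0$ becomes

$$
|A_\perp|^2+\lambda>0 . \tag{3.6}
$$

Next, $B^i{}_\Phi=\sin\theta\,(C_{21}\nabla^i\theta-C_{22}\sin\theta\,A^i)$. Inserting (2.2) gives

$$
B^i{}_\Phi=-\sin^2\theta\,(ZA)^i,\qquad ZA=C_{22}A_\perp-\frac{\gamma}{s}A_\parallel .
$$

Equation (3.5) and the definition of $I$ thus form the system

$$
e^{ij}\partial_jI=-2\rho\sin^2\theta\,(ZA)^i,\qquad e^{ij}\partial_iA_j=\lambda I/\rho . \tag{3.7}
$$

If $I\equiv0$, the spacetime is circular and $C_{22}A_\perp=0$. If moreover $C_{22}$ vanishes on no open set, then $A_\perp\equiv0$, and (3.6) shows that $\xi$ is timelike. It remains to find when $I$ vanishes.

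For $\gamma=0$, $ZA$ is orthogonal to $d\theta$. By (3.7), $I$ is constant along the curves $\theta={\rm const}$. These curves start on the horizon, so $I\equiv0$.

For $\gamma<0$, let $S$ be an axisymmetric sphere around the hole through which *angular momentum nowhere flows inward*. By (3.5), the flux density through $S$ is proportional to the derivative of $I$ along its meridian. So $I$ is monotonic on the meridian. It vanishes at both ends, hence on all of $S$. Thus $I=0$ on the whole boundary of the compact meridional region $D$ between the horizon and $S$.

Suppose that $C>0$ in $D$, which is automatic for $\varepsilon\le0$. Then $Z>0$, and eliminating $A$ from (3.7) gives

$$
\nabla_i\!\left(\frac{Z^{ij}\,\partial_jI}{2\rho\sin^2\theta\,\det Z}\right)=\frac{\lambda}{\rho}\,I . \tag{3.8}
$$

The sign of $\lambda$ is not yet known, but it is known where it matters. At an interior extremum of $I$, Eq. (3.7) gives $A=0$, and then (3.6) gives $\lambda>0$. At a positive maximum the left side of (3.8) would be non-positive and the right side positive. A negative minimum is excluded in the same way. Hence $I\equiv0$ in $D$.

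**Result 4.** *A stationary BH is circular, and $\xi$ is timelike outside the horizon, in each of the following cases:*

1. *$\gamma=0$: throughout the exterior.*
2. *$\gamma<0$ and $C>0$: inside any sphere $S$ with no inflow of angular momentum.*
3. *Any signs of the couplings, if circularity is assumed and $C_{22}$ vanishes on no open set: throughout the exterior.*

So these BHs have no light cylinder. On $S$ one has $|\Omega_H-\omega|\sqrt Y<N$. For a sphere of radius $R$ in a weak-field region, this gives $|\Omega_H|\lesssim1/R$.

### E. Frame dragging and shadow

Let $F=0$ and $\gamma,\varepsilon\le0$, and let the BH be circular, with metric $-N^2dt^2+Y(d\varphi-\omega dt)^2+q$. The $t$ component of (A1), together with (3.3), gives

$$
\nabla_\mu\!\left(\frac{Y}{N^2}\nabla^\mu\omega\right)=\frac{2B(\mathbf m,\mathbf m)}{N^2}\,(\omega-\Omega_H). \tag{3.9}
$$

On the horizon $\omega=\Omega_H$. Assume that $\omega\to0$ uniformly at infinity, and orient $\varphi$ so that $\Omega_H\ge0$.

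Following [11], multiply (3.9) by $(\omega-\Omega_H-\eta)_+$ with $\eta>0$, and integrate. This function is supported away from the horizon and from infinity. After integration by parts the left side is non-positive and the right side is non-negative. So the function vanishes. The same argument applies to $(-\omega-\eta)_+$, and therefore

$$
0\le\omega\le\Omega_H . \tag{3.10}
$$

In case (a) the exterior is thus static. In case (b) the same argument gives $\omega\equiv\Omega_H$, so the exterior is again static.

In case (c), assume also reflection symmetry about the equatorial plane. A photon in this plane, with energy $E$ and angular momentum $L$, can reach only radii where $E-\omega L\ge N|L|/\sqrt Y$. For an observer in the plane, the two edges of the shadow therefore have impact parameters

$$
\frac1{b_\pm}=\max\left(\frac{N}{\sqrt Y}\pm\omega\right),
$$

where the maximum is taken between the horizon and the observer. We now apply (3.4) and (3.10).

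**Result 5.** *Under these assumptions, the shadow of a stationary AdS BH satisfies*

$$
\left|\frac1{b_+}-\frac1{b_-}\right|\le2|\Omega_H|<\frac2\ell . \tag{3.11}
$$

Slow rotation is possible in AdS, at least to first order. On a static background with a non-degenerate horizon and $f>0$ outside it, (3.9) becomes

$$
(r^4u')'=\mu u/f,\qquad u=\Omega_H-\omega,\qquad \mu=-2r^2(\varepsilon+\gamma r)>0 .
$$

The solution that starts as $u\simeq r-r_h$ is increasing. Since $\mu/f=O(r)$, it obeys $u'/u=O(r^{-2})$ and has a finite positive limit. Rescaling this limit to $\Omega_H$ gives the first-order rotating solution.

## IV. Comparison with the EHT data

### A. Stationary BHs

For M87*, $M\simeq6.5\times10^9M_\odot$ [1], which is $9.6\times10^{12}$ m or $1.0\times10^{-3}$ yr. If $|\Lambda|$ is at most of cosmological size, then $\ell\gtrsim10^{26}$ m. In the AdS case, Result 3 gives

$$
M|\Omega_H|\lesssim10^{-13},
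$$

and in the other two cases the horizon does not rotate relative to the outer region. For comparison, a Kerr BH with $a=M/2$ has $M\Omega_H=0.134$.

For a slowly rotating Kerr BH, the left side of (3.11) is $4|a|/27M^2$. The shadow asymmetry is therefore at most that of a Kerr BH with $|a|/M\sim10^{-12}$.

Hence, *if M87\* is stationary in the sense of Sec. III and spins appreciably, only $\gamma=\varepsilon=0$ is allowed.* Very small couplings could still permit a spin that changes slowly. We now quantify this possibility.

### B. Spin of finite lifetime

Consider a time-dependent solution with axial symmetry and equatorial reflection symmetry. Additional matter obeying the null energy condition is allowed. On the equatorial plane use coordinates $(v,r,\varphi)$, with a smooth horizon at $r=r_h$ and with $\varphi$ non-rotating at a large radius $R$. On this plane $\Theta=\pi/2$ and $\Phi=\varphi+\psi(v,r)$.

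An equatorial generator of the horizon has tangent $\xi=\partial_v+\Omega_H(v)\partial_\varphi$, expansion $\vartheta$ and shear $\varsigma$. Write $\nabla_\xi\xi=\kappa\xi$, with $|\kappa|\le\kappa_0$. Let $\bar\Omega$ be the mean of $\Omega_H$ over $0\le v\le T$.

We assume that the Stückelberg gradients stay within a factor $K$ of their static scale:

$$
\frac1{Kr_h}\le\sigma_i\le\frac K{r_h}\ \text{ on the generator},\qquad
|\partial_v\psi|\le\frac KR\ \text{ at } r=R,\qquad
|\partial_r\psi|\le\frac Kr\ \text{ at } v=0,T. \tag{4.1}
$$

The static solution has $K=1$. Integrating $d\psi$ along three sides of the rectangle $[0,T]\times[r_h,R]$ gives

$$
|\psi(T,r_h)-\psi(0,r_h)|\le T\delta,\qquad \delta=\frac KR+\frac{2K}{T}\ln\frac R{r_h}.
$$

So $\Phi$ changes along the generator by at least $T(|\bar\Omega|-\delta)$ in absolute value. We take $|\bar\Omega|>\delta$.

Let $\gamma\varepsilon\ge0$. By (2.3) and (4.1), $C$ is definite, and its eigenvalues have modulus at least

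$$
c_0=|\varepsilon|/K^2+|\gamma|r_h/K .
$$

Since $B(\xi,\xi)=C_{22}(d\Phi/dv)^2$, the Cauchy–Schwarz inequality gives

$$
\left|\int_0^TB(\xi,\xi)\,dv\right|\ge c_0\,T\,(|\bar\Omega|-\delta)^2 .
$$

On the other hand, we can integrate the Raychaudhuri equation, as in the theory of horizon dissipation [20]:

$$
\int_0^TB(\xi,\xi)\,dv=\int_0^T\kappa\vartheta\,dv-\vartheta(T)+\vartheta(0)-\mathcal D .
$$

Here $\mathcal D\ge0$ is the integral of $\vartheta^2/2+\varsigma^2$ plus the $\xi\xi$ component of the other sources in (2.1). For $\gamma,\varepsilon\le0$ the left side is non-negative, so $\mathcal D$ can be dropped from the upper bound.

**Result 6.** *For $\gamma\varepsilon\ge0$, any spin and couplings of any size, (4.1) and $|\bar\Omega|>\delta$ imply*

$$
\frac{|\varepsilon|}{K^2}+\frac{|\gamma|r_h}{K}\le\frac{\kappa_0\,\mathcal G}{T\,(|\bar\Omega|-\delta)^2},\qquad
\mathcal G=\int_0^T|\vartheta|\,dv+\frac{|\vartheta(T)-\vartheta(0)|}{\kappa_0}. \tag{4.2}
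$$

*This form holds for $\gamma,\varepsilon\le0$. For $\gamma,\varepsilon\ge0$, add $\mathcal D/\kappa_0$ to $\mathcal G$.*

When the area theorem applies, the first term of $\mathcal G$ is the logarithmic growth of the area element. It equals $\ln2$ for the complete spin-down of an extremal Kerr BH at fixed mass.

### C. Slow rotation

To first order in the spin we can treat all signs of the couplings and obtain the exact coefficient. Take $F=0$ and

$$
ds^2=-f\,dv^2+2\,dv\,dr+r^2\big[d\theta^2+\sin^2\theta\,(d\Phi+A_vdv+A_rdr)^2\big].
$$

The Komar angular momentum inside radius $r$ is $J=r^4(\partial_rA_v-\partial_vA_r)/6$. To first order, the source in (A1) is $B^i{}_\Phi=(\varepsilon+\gamma r)\sin^2\theta\,A^i$, where now $i=v,r$. This gives

$$
6\,\partial_rJ=-\mu A_r,\qquad 6\,\partial_vJ=\mu\,(A_v+fA_r),
$$

with $\mu$ as in Sec. III E. On the horizon, $6\dot J_H=\mu(r_h)A_v$. Integrating the definition of $J$ from $r_h$ to $R$ then yields

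$$
\dot J_H=\frac{r_h^2(\varepsilon+\gamma r_h)}{3}\left[\Omega_{\rm rel}-A_v(R)+\frac{d}{dv}\int_{r_h}^RA_r\,dr\right],
\qquad \Omega_{\rm rel}=6\int_{r_h}^R\frac{J}{r^4}\,dr .
$$

Impose the last two bounds of (4.1) on $A_v$ and $A_r$, and average over time. For $|\bar\Omega_{\rm rel}|>\delta$,

$$
|\varepsilon+\gamma r_h|\le\frac{3\,|J_H(T)-J_H(0)|}{r_h^2\,T\,(|\bar\Omega_{\rm rel}|-\delta)} . \tag{4.3}
$$

For Kerr-like dragging, $\Omega_{\rm rel}\simeq2J_H/r_h^3$. If $\delta$ is negligible, the spin then changes at the rate $2(\varepsilon+\gamma r_h)/3r_h$. This is the spherical analogue of the relaxation rate in [15].

### D. Allowed regions

For M87* we adopt $\kappa_0=1/4M$, $\mathcal G\le1$ and $M(|\bar\Omega|-\delta)\ge0.1$. The last condition holds for the Kerr value of $\Omega_H$ at $a\ge M/2$, with $R=10^3M$, $K\le10$ and all the times below. The right side of (4.2) is then at most $25M/T$.

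In (4.3) we take $r_h=2M$, Kerr-like dragging, negligible $\delta$, and a change in $J_H$ no larger than its mean. The right side is then $3M/T$.

**Table I.** Upper bounds if the spin of M87* has lasted for a time $T$.

| Choice of $T$ | $T$ (yr) | $c_0$, any spin, $\gamma\varepsilon\ge0$ | $\lvert\varepsilon+\gamma r_h\rvert$, slow rotation |
|---|---|---|---|
| Monitoring of the jet precession [2] | $22$ | $1\times10^{-3}$ | $1\times10^{-4}$ |
| Light travel time along the jet | $5\times10^3$ | $5\times10^{-6}$ | $6\times10^{-7}$ |
| Age of the radio halo [21] | $4\times10^7$ | $6\times10^{-10}$ | $8\times10^{-11}$ |

For $K$ of order one, these bounds improve on the shadow bounds of [6] by about two to nine orders of magnitude. The last two rows assume that the BH has been spinning for as long as it has driven the outflow.

Lighter BHs constrain $\varepsilon$ more strongly. With the same inputs, a $20M_\odot$ BH that keeps its spin for $10^4$ yr gives $|\varepsilon|\lesssim8\times10^{-15}K^2$.

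For $\gamma$ alone, the precession of Mercury [22] gives a tighter bound than Table I. That analysis sets $\varepsilon=0$ and assumes that (1.1) also holds outside the Sun.

## V. Conclusion

In dRGT gravity with a degenerate reference metric, a stationary horizon forces the Stückelberg fields to rotate with it out to any distance. This excludes rotation for $\Lambda=0$, forces corotation with a cosmological horizon, and imposes the Hawking–Reall bound in AdS. The region of couplings found in [6] rests on a metric that is not a solution. For a stationary, spinning M87* the region reduces to a point. For a spin of finite lifetime it is restricted by (4.2) and (4.3).

Several questions remain open. We have constructed rotating AdS solutions only to first order in the spin, and we have not proved circularity for $\gamma>0$. The finite-time bounds depend on the gradient assumption (4.1) and on the adopted spin history. For $\gamma\varepsilon<0$ they hold only at first order and constrain one combination of the couplings per BH. Our results do not apply to non-degenerate reference metrics.

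## Appendix A: Killing identities

**Maxwell field.** The forms $F$ and ${*F}$ are closed and invariant. So $F(\mathbf t,\mathbf m)$ and ${*F}(\mathbf t,\mathbf m)$ are constant, and they vanish because $\mathbf m=0$ on the axis. Thus $F$ has only components with one Killing and one meridional index. It follows that $T^{\rm EM}$ has no such mixed components.

On the horizon, let $\hat m$ and $\hat e$ be orthonormal spacelike tangent vectors, with $\hat m\parallel\mathbf m$. The dual of the null bivector $\xi\wedge\hat m$ is $\pm\xi\wedge\hat e$. Hence $F(\xi,\hat e)=\pm{*F}(\xi,\hat m)=0$, and

$$
T^{\rm EM}(\xi,\xi)=2F(\xi,\hat m)^2+2F(\xi,\hat e)^2=0 .
$$

**Twist scalars.** Any Killing field $\mathbf k$ obeys

$$
R^\mu{}_\nu\mathbf k^\nu=\tfrac12\nabla_\nu(d\mathbf k)^{\mu\nu}. \tag{A1}
$$

For $\mathbf k=\partial_\alpha$ in Sec. III D, we have $(d\mathbf k)^{ij}=H_{\alpha\beta}(dA^\beta)^{ij}=I_\alpha e^{ij}/\rho$ and $\sqrt{-g}=\rho\sqrt q$. Therefore $R^i{}_\alpha=e^{ij}\partial_jI_\alpha/2\rho$. In (2.1), neither $T^{\rm EM}$ nor the terms proportional to $g$ contribute to this component. This proves (3.5).

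Up to sign, $I_\alpha={*(\xi\wedge\mathbf m\wedge d\mathbf k)}$. These scalars are thus smooth on the axis and on the horizon, and they vanish on the axis. On the horizon, the duality above makes $I_\Phi$ proportional to

$$
d\mathbf m(\xi,\hat e)=2g(\nabla_\xi\mathbf m,\hat e)=2g(\nabla_{\mathbf m}\xi,\hat e).
$$

This vanishes because a Killing horizon has no expansion or shear.

## References

1. Event Horizon Telescope Collaboration, Astrophys. J. Lett. **875**, L1 (2019).
2. Y. Cui et al., Nature **621**, 711 (2023).
3. C. de Rham, G. Gabadadze and A. J. Tolley, Phys. Rev. Lett. **106**, 231101 (2011).
4. D. Vegh, arXiv:1301.0537.
5. S. G. Ghosh, L. Tannukij and P. Wongjun, Eur. Phys. J. C **76**, 119 (2016).
6. S. H. Hendi, Kh. Jafarzade and B. Eslam Panah, JCAP **02** (2023) 022, arXiv:2206.05132.
7. M. Fathi, J. R. Villanueva and N. Cruz, arXiv:2306.15453.
8. A. Belhaj, S. E. Ennadifi and M. Jemri, arXiv:2610.28684.
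9. E. Babichev and A. Fabbri, arXiv:1406.6096.
10. P. Li et al., arXiv:2409.07169 and arXiv:2501.12586.
11. X.-Y. Pan and Q.-h. Wang, arXiv:2610.23088.
12. Ó. J. C. Dias, G. T. Horowitz and J. E. Santos, arXiv:1105.4167; C. A. R. Herdeiro and E. Radu, Phys. Rev. Lett. **112**, 221101 (2014).
13. S. Kinoshita, T. Igata and K. Tanabe, arXiv:1610.08006; H. Xing, Y. Levin, A. Gruzinov and A. Vilenkin, arXiv:2011.00654.
14. S. Ahmed et al., arXiv:2407.04743.
15. R. A. Davison, Phys. Rev. D **88**, 086003 (2013); M. Blake and D. Tong, Phys. Rev. D **88**, 106004 (2013).
16. P. S. Letelier, Phys. Rev. D **20**, 1294 (1979).
17. M. Gürses and F. Gürsey, J. Math. Phys. **16**, 2385 (1975).
18. S. W. Hawking and H. S. Reall, Phys. Rev. D **61**, 024014 (2000).
19. B. Carter, J. Math. Phys. **10**, 70 (1969); M. Heusler, arXiv:gr-qc/9503053.
20. S. W. Hawking and J. B. Hartle, Commun. Math. Phys. **27**, 283 (1972).
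21. F. de Gasperin et al., Astron. Astrophys. **547**, A56 (2012).
22. Á. Rincón, G. Panotopoulos, I. Lopes and N. Cruz, arXiv:2108.00389.
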